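\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf ON SETS WITH A BOUNDED NUMBER OF\\ MULTIPLICATIVE REPRESENTATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G_g(n)$ be the largest size of a set $A\subseteq\{1,\dots,n\}$ such that no integer is a product of two distinct elements of $A$ in more than $g$ ways. Erd\H{o}s found the main term of $G_g(n)$ in 1964. We determine the second term for every $g\ge2$. The constant in it takes one of two different values, according to the second binary digit of $g$. We also find the main term for products of any fixed number of elements.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,2,\dots,n\}$ and $L=\log\log n$. The number of integers in $[n]$ that are products of $r$ distinct primes is denoted by $\pi_r(n)$, so that $\pi_1(n)=\pi(n)$.

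Let $t\ge2$ and $g\ge1$. We call $A\subseteq\mathbb Z^+$ a {\it multiplicative $B_t[g]$ set} if every integer has at most $g$ representations $a_1\cdots a_t$ with $a_1<\dots<a_t$ in $A$. Let $G_{t,g}(n)$ be the largest size of such a subset of $[n]$, and let $G_g(n)=G_{2,g}(n)$. The case $t=2$, $g=1$ is the multiplicative Sidon problem, where Erd\H{o}s \cite{E38,E68} proved that $G_1(n)-\pi(n)$ has order $n^{3/4}/(\log n)^{3/2}$. In \cite{E64} he proved that
\begin{equation}\label{erdos}
G_g(n)\sim\frac{nL^{r-1}}{(r-1)!\log n}\qquad\mbox{if } 2^{r-1}\le g<2^r.
\end{equation}
Thus the main term is the same for all $g$ between consecutive powers of 2.

Erd\H{o}s \cite{E69} raised the question of the second term in the first case, $g=2$. In the form recorded as Problem 796 in \cite{Bloom}, it asks whether $G_2(n)=(L+c+o(1))n/\log n$ for some constant $c$. As we recall, affirmative answers for $g=2$, with a variational constant of the kind used below, were announced online in 2026 by R.~Gajjala and by C.~Snyder. We have not been able to consult them, and we claim no priority for the existence of $c$. We know of no determination of the second term for any $g\ge3$.

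Lower order terms have been studied in several neighbouring problems. Chojecki \cite{Ch} found the second term for sets in which no element divides the product of two others. Liu and Pach \cite{LP} estimated the number of multiplicative Sidon sets, and Pach and S\'andor \cite{PS} found the order of the excess over $\pi(n)$ that an infinite multiplicative Sidon set can maintain.

Our aim is to find the second term in \eqref{erdos} for every $g\ge2$, and to extend \eqref{erdos} to every $t$. The constants come from an extremal problem that does not involve $n$. A {\it system} is a sequence $\mathcal D=(D_j)_{j\ge1}$ of sets $D_j\subseteq[j]$. It is {\it $(t,h)$-admissible} if for all $j_1,\dots,j_t$ (not necessarily distinct) and all $m$, at most $h$ tuples in $D_{j_1}\times\dots\times D_{j_t}$ have product $m$. Its {\it weight} is
$$w(\mathcal D)=\sum_{j\ge1}\frac{|D_j|}{j(j+1)}.$$
For $h\in\{2,3\}$ let
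$$\Gamma_h=\sup\Big\{\sum_{j\ge1}\frac{|D_j|-\pi(j)}{j(j+1)}:\ \mathcal D\mbox{ is $(2,h)$-admissible}\Big\}.$$
We shall see that the positive terms of these series have bounded sum. Our main result is the following.

\begin{theorem}\label{two}
We have $1\le\Gamma_2$ and $\Gamma_2+\frac1{20}\le\Gamma_3<\infty$. Let $r\ge2$, $2^{r-1}\le g<2^r$ and $h=\lfloor g/2^{r-2}\rfloor\in\{2,3\}$. Then
$$G_g(n)=\pi_r(n)+\Gamma_h\,\pi_{r-1}(n)+O(E),$$
where
$$E=\frac{nL^4}{(\log n)^2}\quad\mbox{if }r=2,\qquad E=\frac{nL^{r-3}(\log L)^2}{\log n}\quad\mbox{if }r\ge3.$$
\end{theorem}

\noindent
So between $2^{r-1}$ and $2^r$ the second term changes exactly once, at $g=3\cdot2^{r-2}$. Inserting the Selberg--Delange expansion of $\pi_r(n)$ (see \cite[Chapter II.6]{Ten}) gives the following form, where $M=0.2614\ldots$ is the Meissel--Mertens constant.

\begin{corollary}
With $g$, $r$ and $h$ as in Theorem~\ref{two},
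$$G_g(n)=\frac{n}{\log n}\left(\frac{L^{r-1}}{(r-1)!}+(M+\Gamma_h+o(1))\frac{L^{r-2}}{(r-2)!}\right).$$
\end{corollary}

For $1\le h<t!$ let $C_{t,h}$ be the supremum of the weights of the $(t,h)$-admissible systems. In such a system $|D_j|<t$, so $1\le C_{t,h}\le t-1$.

\begin{theorem}\label{many}
Let $t\ge2$, $r\ge1$, $(t!)^{r-1}\le g<(t!)^r$ and $h=\lfloor g/(t!)^{r-1}\rfloor$. Then
$$G_{t,g}(n)=(C_{t,h}+o(1))\frac{nL^{r-1}}{(r-1)!\log n}.$$
\end{theorem}

For $t\ge3$ the leading digit $h$ of $g$ in base $t!$ already affects the main term. For instance, $C_{3,1}=C_{3,2}=1$, since $h\le2$ forces $|D_j|\le1$. On the other hand $C_{3,3}=C_{3,4}=C_{3,5}=3/2$, attained by $D_j=\{1,2\}\cap[j]$. We have no closed form for $\Gamma_2$ or $\Gamma_3$, but by \eqref{const} below a finite search gives them to any prescribed accuracy.

The use of complete multipartite hypergraphs, and of integers with widely spaced prime factors, goes back to Erd\H{o}s \cite{E64}. As Pach and S\'andor do in \cite{PS}, we regard the small part of an integer as a colour on the edge formed by its large prime factors. A variational constant with the weights $1/(j(j+1))$ appears in \cite{LP}. The main step here is Lemma~\ref{extract}: each further large prime factor divides by $t!$ the number of representations left for the colours.

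\section{Proofs}

The letters $p$ and $q$ denote primes, $\ell(m)$ is the largest prime factor of $m$ (with $\ell(1)=1$), and $\Omega(m)$ is the number of prime factors of $m$ counted with multiplicity. We call $m$ {\it $y$-smooth} if $\ell(m)\le y$, and $\Psi(x,y)$ is the number of such $m\le x$. Implied constants may depend on $t$ and $g$, and $n$ is large.

We use the following standard estimates, which can be found in \cite{Ten}.
\begin{itemize}
\item $\pi(x)=\mathrm{li}(x)+O(x\exp(-c_0\sqrt{\log x}))$ for some $c_0>0$.
\item $S(x):=\sum_{p\le x}1/p=\log\log x+M+O(1/\log x)$, and the reciprocals of the $y$-smooth numbers have sum $O(\log y)$.
\item $\Psi(x,y)\ll x\exp\left(-\frac{\log x}{2\log y}\right)$ for $x\ge1$ and $y\ge2$.
\item For fixed $i\ge1$,
$$\pi_i(x)=\frac{x(\log\log x)^{i-1}}{(i-1)!\log x}\left(1+O\Big(\frac1{\log\log x}\Big)\right),$$
and $O(\pi_i(x))$ integers $m\le x$ have $\Omega(m)\le i$.
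\end{itemize}

Put
$$X=\lfloor\exp(L^3)\rfloor,\qquad H=\exp(L^4),\qquad \theta=L^3/\log n,$$
and let $2\le Y\le(\log n)^B$, where $B=B(t,g)$ is a large constant. The notation $a=ez$ will always mean that $e$ is $Y$-smooth and all prime factors of $z$ exceed $Y$. As $X^{1/(2\log Y)}$ is larger than any fixed power of $\log n$, the bound for $\Psi$ gives
\begin{equation}\label{tail}
\sum_{z\le n/X}\Psi(n/z,Y)\ll\frac{n}{(\log n)^3},\qquad \sum_{j\ge X}\frac{\Psi(j,Y)}{j^2}\ll\frac1{(\log n)^3}.
\end{equation}
The first estimate lets us ignore the integers $ez\le n$ with $z\le n/X$. For the others $e<X$.

We begin with four lemmas that serve both theorems. A {\it box} in $V_1\times\dots\times V_s$ is a subset $U_1\times\dots\times U_s$ with $|U_i|=t$ for every $i$. The first lemma is the theorem of Erd\H{o}s \cite{Ebox} on complete $s$-partite hypergraphs. (Classes of unequal size are reduced to equal ones by averaging over subsets.)

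\begin{lemma}\label{box}
If $|V_i|\ge N\ge1$ for every $i$ and $F\subseteq V_1\times\dots\times V_s$ contains no box, then
$|F|\ll_{s,t}N^{-1/t^{s-1}}|V_1|\cdots|V_s|$.
\end{lemma}

Suppose that for some elements of $A$ we fix one ordered factorization into $s$ factors each, and that these $s$-tuples contain a box. The $ts$ coordinates of the box can be split into $t$ of its tuples in $(t!)^{s-1}$ ways, and different tuples belong to different elements of $A$. Hence the product of all the coordinates has at least $(t!)^{s-1}$ representations.

\begin{lemma}\label{large}
Let $r\ge1$, $c=t^{-r}/2$ and $Z\ge2$.
\begin{itemize}
\item[(i)] Let $A\subseteq[n]$ be a multiplicative $B_t[g]$ set with $g<(t!)^r$. Then $O(Z^{-c}nL^r/\log n)$ elements of $A$ have the form $dp_1\cdots p_r$ with $\ell(d)\le p_1\le\dots\le p_r$ and $d,p_1>Z$.
\item[(ii)] A set of tuples $(p_1,\dots,p_r)$ with $Z<p_1\le\dots\le p_r$ and $p_1\cdots p_r\le n$ that contains no box has $O(Z^{-c}nL^{r-1}/\log n)$ elements.
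\end{itemize}
\end{lemma}

\begin{proof}
In (i) the factorization is unique, so the tuples $(d,p_1,\dots,p_r)$ contain no box. Consider those with $2^{k_0-1}<d\le2^{k_0}$ and $2^{k_i-1}<p_i\le2^{k_i}$, and put $\kappa=\min(k_0,k_1)$. Then $2^\kappa>Z$. Let $V_0$ consist of the $2^{k_1}$-smooth numbers up to $2^{k_0}$, and for $i\ge1$ let $V_i$ consist of the primes up to $2^{k_i}$. All these sets have $\gg2^\kappa/\kappa$ elements. Moreover, $|V_i|\ll2^{k_i}/k_i$ for $i\ge1$, and
$$|V_0|\ll2^{k_0}\exp(-k_0/(2k_1))\ll\kappa\,2^{k_0}/k_0.$$
By Lemma~\ref{box} the number of these tuples is
$$\ll\kappa\left(\frac{2^\kappa}{\kappa}\right)^{-2c}\frac{2^{k_0+\dots+k_r}}{k_0\cdots k_r}\ll Z^{-c}\,\frac{2^{k_0+\dots+k_r}}{k_0\cdots k_r}.$$
The sum of $1/(k_0\cdots k_r)$ over $k_0+\dots+k_r=K$ is $O((\log 2K)^r/K)$, because the largest $k_i$ is at least $K/(r+1)$. Summing over $K\le\log_2n+r+1$ gives (i). The same argument without $V_0$, and with $\kappa=k_1$, gives (ii).
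\end{proof}

For fixed $s\ge0$ let $\mathcal P$ be the set of products $P$ of $s$ distinct primes with $P\ell(P)\le n$. Let $N(P,j)$ be the number of primes $q$ with $\lfloor n/(Pq)\rfloor=j$. Let $N_{s+1}(j)$ be the number of products $m$ of $s+1$ distinct primes with $\lfloor n/m\rfloor=j$.

\begin{lemma}\label{count}
{\rm (i)} Uniformly for $P\in\mathcal P$ and $1\le j<X$,
$$N(P,j)=(1+O(\theta))\frac{\pi(n/P)}{j(j+1)},\qquad N_{s+1}(j)=(1+O(\theta))\frac{\pi_{s+1}(n)}{j(j+1)},$$
and $\sum_{P\in\mathcal P}\pi(n/P)=(1+O(\theta))\pi_{s+1}(n)$.

{\rm (ii)} Consider the integers $ez\le n$ such that $\Omega(z)\le s+1$, but $z$ is not a product of $s+1$ distinct primes larger than $H$. Their number is $O(n/(\log n)^3)$ if $s=0$, and $O(nL^{s-1}\log Y\log L/\log n)$ if $s\ge1$.
\end{lemma}

\begin{proof}
(i) We have $n/P\ge n^{1/(s+1)}$ and $\log(j+1)\le L^3$. So the formula for $N(P,j)$ follows from the prime number theorem with the error term quoted above. This settles the case $s=0$.

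For $s\ge1$ write $P=P'p$ with $p=\ell(P)$, and put $y=\sqrt{n/P'}$. Then $p\le y$ and $y\ge n^{1/(s+1)}$. Hence
$$\sum_{P\in\mathcal P}\pi(n/P)-\pi_{s+1}(n)=\sum_{P\in\mathcal P}\pi(\ell(P))\le\sum_{P'}\pi(y)^2\ll\frac{nL^{s-1}}{(\log n)^2},$$
which proves the last formula. Next, $N_{s+1}(j)$ is at most $\sum_{P\in\mathcal P}N(P,j)$. It is at least the same sum restricted to $P\ell(P)\le n/X$, since then every $q$ counted exceeds $\ell(P)$. The omitted $P$ have $y/\sqrt X<p\le y$, and the reciprocals of these primes have sum $O(\theta)$. So they contribute $O(\theta nL^{s-1}/\log n)$ to $\sum\pi(n/P)$, and the formula for $N_{s+1}(j)$ follows.

(ii) By \eqref{tail} we may assume that $z>n/X$, which leaves nothing if $s=0$. Let $s\ge1$. Only $O(n/H)$ integers up to $n$ are divisible by the square of a prime larger than $H$. The others have the form $euz'$, where $e<X$, $u$ is 1 or a prime up to $H$, and $\Omega(z')\le s$. For fixed $e$ and $u$ there are $O(nL^{s-1}/(eu\log n))$ of them. It remains to sum over $e$ and $u$.
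\end{proof}

Let $W_{t,h}(Y)$ be the supremum of the weights of the $(t,h)$-admissible systems consisting of $Y$-smooth numbers. Since $\sum_{j\ge e}\frac1{j(j+1)}=\frac1e$, we have $W_{t,h}(Y)\ll\log Y\ll L$.

\begin{lemma}\label{extract}
Let $A\subseteq[n]$ be a multiplicative $B_t[g]$ set, let $s\ge0$ be fixed, and let $h=\lfloor g/(t!)^s\rfloor$. The number of elements $ez\in A$ for which $z$ is a product of $s+1$ distinct primes larger than $H$ is at most
$$W_{t,h}(Y)\,\pi_{s+1}(n)+O\left(\frac{nL^{s+4}}{(\log n)^2}\right).$$
\end{lemma}

\begin{proof}
By \eqref{tail} we may assume that $z>n/X$. We use the letter $P$ both for a tuple of primes $(p_1,\dots,p_s)$ and for its product. If $H<p_1<\dots<p_s<q$ and $Pq>n/X$, let $D(P,q)$ be the set of $Y$-smooth $e$ with $ePq\in A$. Otherwise let $D(P,q)=\emptyset$. We have to bound $\sum|D(P,q)|$.

Fix $k_1,\dots,k_s$. Let $V=V_1\times\dots\times V_s$, where $V_i$ is the set of primes in $(2^{k_i-1},2^{k_i}]$, and let $Q$ be the set of primes up to $n2^{s-k_1-\dots-k_s}$. For $s=0$ the set $V$ is a single point. Then $|V||Q|\le2^sn$, and $q\in Q$ whenever $P\in V$ and $D(P,q)\ne\emptyset$. We may assume that such a pair exists, so that $Q$ and every $V_i$ have $\gg H/\log H$ elements.

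Put $\varepsilon=\exp(-L^{7/2})$. Let $\mathcal F$ be the family of nonempty subsets of $[X]$ with at most $h+1$ elements, so $|\mathcal F|\le X^{h+1}$. We use the following terms.
\begin{itemize}
\item A set $F\in\mathcal F$ is {\it popular at} $P\in V$ if $F\subseteq D(P,q)$ for at least $\varepsilon|Q|$ primes $q\in Q$.
\item A {\it pattern} is a tuple $(F_1,\dots,F_t)\in\mathcal F^t$ such that $h+1$ tuples in $F_1\times\dots\times F_t$ have the same product. It is popular at $P$ if every $F_i$ is.
\end{itemize}

We claim that each pattern is popular at fewer than $\varepsilon|V|$ points. Suppose not. At each point $P$ where it is popular, there are at least $(\varepsilon|Q|/2)^t$ tuples of distinct primes $q_1,\dots,q_t\in Q$ such that
\begin{equation}\label{link}
F_i\subseteq D(P,q_i)\qquad(1\le i\le t).
\end{equation}
By averaging, one such tuple satisfies \eqref{link} for at least $2^{-t}\varepsilon^{t+1}|V|$ points $P$. As $1/\varepsilon=H^{o(1)}$, Lemma~\ref{box} shows that these points contain a box $U_1\times\dots\times U_s$. (For $s=0$ the box is the single point of $V$.)

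Choose one of the $h+1$ tuples $(e_1,\dots,e_t)$ with equal products, and choose an ordering of each $U_l$. Let $P_i$ be the point formed by the $i$th elements of $U_1,\dots,U_s$. The numbers $e_iP_iq_i$ lie in $A$, and they are distinct because their largest prime factors are. Their product does not depend on our choices. Different choices give different sets of numbers, since the number with largest prime factor $q_i$ determines $e_i$ and the increasing tuple $P_i$. So one integer has $(h+1)(t!)^s>g$ representations, and this contradiction proves the claim.

Call $(P,q)$ {\it good} if no pattern is popular at $P$, and every $F\in\mathcal F$ contained in $D(P,q)$ is popular at $P$. At most $(|\mathcal F|^t+|\mathcal F|)\varepsilon|V||Q|$ pairs in $V\times Q$ are not good. Summed over $k_1,\dots,k_s$, these pairs account for
$$\ll(\log n)^sX^{t(h+1)+1}\varepsilon n\ll n/(\log n)^3$$
elements of $A$.

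Now fix $P\in\mathcal P$. For each $j$ let $D_j$ be a largest set $D(P,q)$ among the good pairs with $\lfloor n/(Pq)\rfloor=j$, and let $D_j=\emptyset$ if there is no such pair. Then $D_j\subseteq[j]$, and $D_j=\emptyset$ for $j\ge X$. This system is $(t,h)$-admissible: if $h+1$ tuples in $D_{j_1}\times\dots\times D_{j_t}$ had the same product, their coordinate projections would form a pattern popular at $P$. By Lemma~\ref{count}(i), the good pairs with this $P$ contribute at most
$$\sum_{j<X}|D_j|N(P,j)\le(1+O(\theta))W_{t,h}(Y)\pi(n/P).$$
Summing over $P\in\mathcal P$ and using Lemma~\ref{count}(i) again completes the proof.
\end{proof}

\smallskip
\noindent
{\bf Proof of Theorem \ref{two}}.
Now $t=2$. Write $W(y)=W_{2,h}(y)$, and let $\pi_r(n;Y)$ be the number of integers up to $n$ that are products of $r$ distinct primes larger than $Y$. Take $Y=(\log n)^B$ if $r=2$ and $Y=L^B$ if $r\ge3$. The proof consists of three statements.
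\begin{itemize}
\item The stated inequalities for $\Gamma_2$ and $\Gamma_3$ hold, and for $y\ge2$
\begin{equation}\label{const}
\Gamma_h-O(y^{-1/6})\le W(y)-S(y)\le\Gamma_h.
\end{equation}
\item Every multiplicative $B_2[g]$ set $A\subseteq[n]$ satisfies
\begin{equation}\label{upper}
|A|\le\pi_r(n;Y)+W(Y)\pi_{r-1}(n)+O(E).
\end{equation}
\item Some multiplicative $B_2[g]$ set $A\subseteq[n]$ satisfies
\begin{equation}\label{lower}
|A|\ge\pi_r(n;Y)+W(Y)\pi_{r-1}(n)-O(E).
\end{equation}
\end{itemize}
For large $B$ these imply the theorem, because
$$\pi_r(n)-\pi_r(n;Y)=\sum_{p\le Y}\pi_{r-1}(n/p)+O(E)=S(Y)\pi_{r-1}(n)+O(E).$$
Indeed, for $r=2$ the first error is $O(Y^2)$, and $\pi(n/p)=(1+O(L/\log n))\pi(n)/p$. For $r\ge3$ the first error is $O\big(\sum_{p,p'\le Y}\pi_{r-2}(n/(pp'))\big)$, and $\pi_{r-1}(n/p)=(1+O(1/L))\pi_{r-1}(n)/p$.

\bigskip

We start with \eqref{const}. Let $\mathcal D$ be $(2,3)$-admissible. Then every $D_j$ is a multiplicative $B_2[1]$ set, since two representations would give four ordered pairs. We claim that for $j>y\ge1$
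\begin{equation}\label{rough}
|\{d\in D_j:\ \ell(d)>y\}|\le\pi(j)-\pi(y)+O(j^{5/6}).
\end{equation}
We follow the argument of \cite{E38}, keeping track of the primes that occur as in \cite{PS}. By a lemma of \cite{E38}, every $d\le j$ can be written as $uv$ with $v\le u$, where $u\le j^{2/3}$ or $u$ is a prime. Fix one such factorization for each $d$ counted in \eqref{rough}. The pairs $(u,v)$ form a bipartite graph with no 4-cycle, so two values of $v$ have at most one common neighbour.

If $u\le j^{2/3}$, then $v\le j^{1/2}$. Hence $\sum_u\binom{\deg u}2\le j$, and by the Cauchy--Schwarz inequality there are $O(j^{5/6})$ such edges. If $u>j^{2/3}$, then $u=\ell(d)\in(y,j]$ and $v<j^{1/3}$. As $\deg u\le1+\binom{\deg u}2$, there are at most $\pi(j)-\pi(y)+j^{2/3}$ such edges. This proves \eqref{rough}. The case $y=1$ gives $|D_j|\le\pi(j)+O(j^{5/6})$, so $\Gamma_3<\infty$.

For every system we have
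$$w(\mathcal D)-S(y)=\sum_{j\ge1}\frac{|D_j|-\pi(\min(j,y))}{j(j+1)}.$$
Take a $(2,h)$-admissible system and delete the numbers that are not $y$-smooth. By \eqref{rough}, the remaining sets $D_j'$ satisfy
$$|D_j'|-\pi(\min(j,y))\ge|D_j|-\pi(j)-O(j^{5/6}),$$
with no error term for $j\le y$. This gives the first inequality of \eqref{const}. Conversely, take a $(2,h)$-admissible system of $y$-smooth numbers, and add to $D_j$ the primes in $(y,j]$. The $y$-smooth products are unaffected, and any other product arises from at most two ordered pairs. So the system stays admissible, which gives the second inequality.

The system $D_j=\{1\}\cup\{p:p\le j\}$ shows that $\Gamma_2\ge1$. In a $(2,2)$-admissible system $D_4\ne[4]$, because $1\cdot4=2\cdot2=4\cdot1$. Add a missing element to $D_4$. For $j\ne4$ each product gains at most one pair in $D_4\times D_j$, and no product arises from more than three pairs in $[4]\times[4]$. The new system is therefore $(2,3)$-admissible, and $\Gamma_3\ge\Gamma_2+\frac1{20}$.

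\bigskip

Next we prove \eqref{upper}. By Lemmas~\ref{count}(ii) and \ref{extract} with $s=r-2$, at most $W(Y)\pi_{r-1}(n)+O(E)$ elements $ez\in A$ have $\Omega(z)\le r-1$. For the others put $Z=Y^{c/3}$, with $c$ as in Lemma~\ref{large}.

\medskip
\underline{Case 1} $\Omega(z)>r$, or $\Omega(z)=r$ and $e>Z$.\\
By Lemma~\ref{large}(i) there are $O(Z^{-c}nL^r/\log n)$ such elements, which is $O(E)$ if $B$ is large.

\medskip
\underline{Case 2} $\Omega(z)=r$ and $e\le Z$.\\
Fix $e<e'\le Z$, and consider those $z=p_1\cdots p_r$, $p_1\le\dots\le p_r$, for which both $ez$ and $e'z$ lie in $A$. The tuples $(p_1,\dots,p_r)$ contain no box, since together with $\{e,e'\}$ it would give an integer with $2^r>g$ representations. By Lemma~\ref{large}(ii), the number of elements of Case 2 that share their $z$ with another one is
$$\ll Z^2Y^{-c}nL^{r-1}/\log n\ll E.$$
The number of possible values of $z$ that are not squarefree is
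$$\ll\sum_{Y<p\le n^{1/4}}\frac{nL^{r-1}}{p^2\log n}+n^{3/4}\ll E.$$
So Case 2 has at most $\pi_r(n;Y)+O(E)$ elements, and \eqref{upper} follows.

\bigskip

Finally we prove \eqref{lower}. Let $m$ be a product of $r-1$ or $r$ distinct primes, and let $m^*$ be the product of its $r-1$ largest prime factors. We call $m$ {\it separated} if $\gcd(v,m^*)=\gcd(v',m^*)$ for all divisors $v,v'$ of $m$ with $1/X\le v/v'\le X$. In that case all prime factors of $m^*$ exceed $X>Y$.

Choose a $(2,h)$-admissible system $\mathcal D$ of $Y$-smooth numbers with $w(\mathcal D)\ge W(Y)-1/n$. Let $A$ consist of the integers $ez$ such that $z$ is separated, $n/X<z\le n$, and one of the following holds.
\begin{itemize}
\item[(I)] $z$ is a product of $r$ distinct primes larger than $Y$, and $e=1$.
\item[(II)] $z$ is a product of $r-1$ distinct primes, and $e\in D_{\lfloor n/z\rfloor}$.
\end{itemize}
Clearly $A\subseteq[n]$. To see that $A$ is a multiplicative $B_2[g]$ set, fix $a_1=e_1z_1$ and $a_2=e_2z_2$ in $A$. It suffices to show that at most $2g$ ordered pairs $(ez,e'z')\in A^2$ have product $a_1a_2$.

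For such a pair $ee'=e_1e_2$ and $zz'=z_1z_2$. Put $u=\gcd(z,z_1)$ and $v=z/u$, so that $v\mid z_2$. Since $n/X<uv\le n$ and $z_2$ is separated, $u$ determines $\gcd(v,z_2^*)$. By symmetry there are three cases.

\medskip
\underline{Case 1} $a_1$ and $a_2$ are of type (II).\\
Here $z_2^*=z_2$, so $u$ determines $z$ and $z'$. There are at most $2^{r-1}$ values of $u$. As $\Omega(zz')=2r-2$, both members of the pair are of type (II), and by admissibility there are at most $h$ choices for $(e,e')$. The total is at most $2^{r-1}h\le2g$.

\medskip
\underline{Case 2} $a_1$ is of type (I) and $a_2$ is of type (II).\\
Again $u$ determines $z$ and $z'$. Exactly one of these has $r$ prime factors, and its cofactor is 1, so $e$ and $e'$ are determined too. The total is at most $2^r\le2g$.

\medskip
\underline{Case 3} $a_1$ and $a_2$ are of type (I).\\
Now $e=e'=1$ and $\Omega(v)=r-\Omega(u)$. As $z_2/z_2^*$ is a single prime, $\Omega(v)$ and $\gcd(v,z_2^*)$ determine $v$. The total is at most $2^r\le2g$.

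\medskip
It remains to estimate $|A|$. Without the separation condition, (I) would give $\pi_r(n;Y)-O(n/X)$ numbers. By Lemma~\ref{count}(i) and \eqref{tail}, the number of pairs in (II), with $z$ any product of $r-1$ distinct primes in $(n/X,n]$, would be
$$\sum_{j<X}|D_j|N_{r-1}(j)=W(Y)\pi_{r-1}(n)+O(E).$$

To bound the loss, let $i\in\{r-1,r\}$ and $x\le n$. We count the non-separated numbers $p_1\cdots p_i\in(n/X,x]$, where $p_1<\dots<p_i$. For such a number there are $\sigma_1,\dots,\sigma_i\in\{-1,0,1\}$ with
\begin{equation}\label{relation}
|\sigma_1\log p_1+\dots+\sigma_i\log p_i|\le L^3,
\end{equation}
where the largest index $k$ with $\sigma_k\ne0$ exists and satisfies $k\ge i-r+2$. Fix these coefficients; we may assume $\sigma_k=1$. Since $p_i>(n/X)^{1/i}$, for given $p_1,\dots,p_{i-1}$ there are $O(x/(p_1\cdots p_{i-1}\log n))$ choices of $p_i$. So we have to bound the sum $\Sigma$ of $1/(p_1\cdots p_{i-1})$ over the tuples that occur.
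\begin{itemize}
\item Let $k=i$. Then $\sum_{l<i}(1-\sigma_l)\log p_l=\log n+O(L^3)$, which is impossible for $i=1$. For $i\ge2$, some $l<i$ has $\sigma_l\ne1$ and $\log p_l\gg\log n$. Given the other primes in this sum, $\log p_l$ lies in an interval of length $O(L^3)$. Hence $\Sigma\ll\theta L^{i-2}$.
\item Let $k<i$, which requires $r\ge3$. The tuples with $p_k\le H$ contribute
$$\ll(\log L)^kL^{i-1-k}\ll(\log L)^{i-r+2}L^{r-3}.$$
If $p_k>H$, then by \eqref{relation} the smaller primes confine $\log p_k$ to an interval of length at most $2L^3$ above $L^4$. The reciprocals of such $p_k$ have sum $O(1/L)$, so these tuples contribute $O(L^{i-3})$.
\end{itemize}
For type (I) we take $i=r$ and $x=n$. For type (II) we take $i=r-1$ and $x=n/e$, and sum over the $Y$-smooth $e$. This loses nothing if $r=2$, and costs a factor $O(\log Y)=O(\log L)$ if $r\ge3$. For both types the loss is $O(E)$. This proves \eqref{lower} and the theorem. $\blacksquare$

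\bigskip
\noindent
{\bf Proof of Theorem \ref{many}}.
Let $Y=L^B$, and let $A\subseteq[n]$ be a multiplicative $B_t[g]$ set. By Lemma~\ref{large}(i) with $Z=Y$, only $o(\pi_r(n))$ elements $ez\in A$ have $\Omega(z)>r$. By Lemmas~\ref{count}(ii) and \ref{extract} with $s=r-1$, the number of the others is at most $(W_{t,h}(Y)+o(1))\pi_r(n)$. Since $W_{t,h}(Y)\le C_{t,h}$, the upper bound follows.

For the lower bound fix a $(t,h)$-admissible system $\mathcal D$ and a positive integer $J$. From now on implied constants may also depend on $J$. Put $K=(2r)^{tr}$. We call $m=p_1\cdots p_r$ {\it lacunary} if
$$\frac n{J+1}<m\le n,\qquad p_1>(J+1)^2,\qquad p_{i+1}>p_i^K\quad(1\le i<r).$$
Let
$$A=\{dm:\ m\mbox{ is lacunary},\ d\in D_{\lfloor n/m\rfloor}\}\subseteq[n].$$
As $d\le J$, each element of $A$ determines its $d$ and $m$.

For $r=1$ every prime in $(n/(J+1),n]$ is lacunary. Let $r\ge2$, and suppose that a product $p_1\cdots p_r$ in this interval, with $p_1<\dots<p_r$, is not lacunary. Then $p_1\le(J+1)^2$, or $p_{i+1}^{1/K}\le p_i<p_{i+1}$ for some $i\le r-2$, or $p_{r-1}\ge(n/(J+1))^{1/(rK)}$. In each case one of $p_1,\dots,p_{r-1}$ is confined, given the others, to a set of primes with bounded reciprocal sum. So there are $O(nL^{r-2}/\log n)$ such products. By Lemma~\ref{count}(i),
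\begin{equation}\label{size}
|A|=\Big(\sum_{j\le J}\frac{|D_j|}{j(j+1)}+o(1)\Big)\pi_r(n).
\end{equation}

We show that $A$ is a multiplicative $B_t[g]$ set. A product $(d_1m_1)\cdots(d_tm_t)$ of elements of $A$ determines both $d_1\cdots d_t$ and $m_1\cdots m_t$. Regard the $tr$ prime factors of $m_1\cdots m_t$ as distinguishable objects, even if some of them are equal. We count the ways of distributing them among $t$ labelled groups so that the product of each group is lacunary.

List these primes in nondecreasing order, and cut the list between consecutive terms $p\le p'$ whenever $p'>p^{2r}$. We call the pieces {\it clusters}. Any two terms $p\le p'$ of one cluster satisfy $p'\le p^K$. So a group receives at most one term from each cluster, and the sizes $b_1,b_2,\dots$ of the clusters are at most $t$.

Distribute the clusters one at a time, starting with the largest primes. Let $p$ be the least term of the current cluster. Consider a group whose product so far is $u$ and whose final product is $m$. If it receives a term of the current cluster, then $n/u\ge m/u\ge p$. If it does not, then $m/u$ is a product of at most $r$ primes below $p^{1/(2r)}$, and
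$$\frac nu=\frac nm\cdot\frac mu<(J+1)\sqrt p<p.$$
Thus the earlier choices determine which groups receive a term, and a cluster of size $b$ can be distributed in at most $b!$ ways. Since $(b!)^{1/b}$ is increasing and $\sum b_i=tr$, the number of distributions is at most $\prod b_i!\le(t!)^r$.

Forgetting the labels, we find at most $(t!)^{r-1}$ possibilities for the multiset $\{m_1,\dots,m_t\}$. For each of them, listed in a fixed order, admissibility leaves at most $h$ tuples $(d_1,\dots,d_t)$. So every integer has at most $h(t!)^{r-1}\le g$ representations. Finally, the sum in \eqref{size} can be made arbitrarily close to $C_{t,h}$ by the choice of $\mathcal D$ and $J$. $\blacksquare$

\end{document}
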